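\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}

\title{A short proof of the high-dimensional Dirac theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee reduced the search for a transversal Steiner triple system in a collection of $3$-uniform hypergraphs of large minimum codegree to a fractional problem. Delcourt, Lesgourgues and Postle recently bounded the fractional threshold by $0.73$. Together, these results show that minimum codegree $(\frac34+o(1))n$ suffices, which is asymptotically best possible. We give a short proof of this combined statement, which contains Lee's theorem. Apart from textbook facts, it uses only a standard nibble theorem, applied once. Iterative absorption is replaced by a single absorber, built by repeatedly bisecting edges. The fractional part follows from an inequality in three real variables, which also lowers the bound $0.73$ to $0.7$.
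\end{abstract}

\section{Introduction}\label{sec:intro}

By Dirac's theorem~\cite{Dirac}, a graph of even order $n$ and minimum degree at least $n/2$ has a perfect matching. A perfect matching covers each vertex exactly once by pairs. One dimension higher, we should cover each pair exactly once by triples. Motivated by Linial's programme of high-dimensional combinatorics, Lee~\cite{Lee} asked the corresponding extremal question.

\begin{question}[Lee~\cite{Lee}]\label{q:main}
Which minimum codegree forces a $3$-uniform hypergraph to contain a set of triples covering every pair of vertices exactly once?
\end{question}

The asymptotic answer is now known to be $\frac34n$. The purpose of this paper is to prove this, in its transversal form, by a short argument.

\subsection{Combinatorial designs}

A set of triples as in Question~\ref{q:main} is a \emph{Steiner triple system} (STS). Equivalently, it is a decomposition of $K_n$ into triangles. A graph with a triangle decomposition must be \emph{$K_3$-divisible}: its degrees are even and its number of edges is a multiple of $3$. For $K_n$ this means $n\equiv1,3\pmod 6$, and Kirkman showed in 1847 that an STS exists for all such $n$. Designs with general parameters were constructed by Keevash~\cite{Keevash}, and then by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and by Delcourt and Postle~\cite{DPrefined}.

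Concerning Question~\ref{q:main}, Lee proved that codegree $(\frac{3+\sqrt{57}}{12}+o(1))n\approx0.88n$ is sufficient, while $\frac34n-O(1)$ is not \cite[Theorem~1.2 and Proposition~1.7]{Lee}.

\subsection{Transversals}

Lee's upper bound holds even if every triple has to come from a different hypergraph, in the spirit of the rainbow Dirac theorem of Joos and Kim~\cite{JK}. From now on, $N=n(n-1)/6$ denotes the number of triples in an STS on $n$ vertices.

\begin{definition}
Let $\calH=(H_1,\dots,H_N)$ be $3$-graphs on the same $n$ vertices. An STS on these vertices is \emph{$\calH$-transversal} if its triples can be listed as $T_1,\dots,T_N$ with $T_i\in H_i$ for all $i$. We refer to the indices $i\in[N]$ as \emph{colors}.
\end{definition}

\subsection{Fractional relaxations}

The \emph{shadow} $H^{(2)}$ of a $3$-graph $H$ is the graph of all pairs that lie in a triple of $H$. We write $\delta_2(H)$ for the minimum codegree over all pairs, and $\delta_{\mathrm{ess}}(H)$ for the minimum over the pairs of $H^{(2)}$. A \emph{perfect fractional STS} of $H$ is a map $\phi\colon H\to[0,1]$ with $\sum_{T\supset e}\phi(T)=1$ for every $e\in H^{(2)}$.

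For $x\in[0,1)$, let $\delta_f(x)$ be the infimum of those $\delta$ for which, when $n$ is large, the conditions $\delta(H^{(2)})\ge(1-x)(n-1)$ and $\delta_{\mathrm{ess}}(H)\ge\delta(n-2)$ force an $n$-vertex $3$-graph $H$ to have a perfect fractional STS. Put $\delta_f^*=\lim_{x\to0^+}\delta_f(x)$. The main theorem of~\cite{Lee} is the following analogue of a reduction of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}.

\begin{theorem}[Lee {\cite[Theorem~1.6]{Lee}}]\label{thm:lee}
Fix $\ve>0$, and let $n\equiv1,3\pmod6$ be large enough in terms of $\ve$. If $\calH=(H_1,\dots,H_N)$ are $3$-graphs on the same $n$ vertices and $\delta_2(H_i)\ge(\max\{\frac34,\delta_f^*\}+\ve)n$ for all $i$, then an $\calH$-transversal STS exists.
\end{theorem}

Lee bounded $\delta_f^*$ by $\frac{3+\sqrt{57}}{12}$ using flows, and Zheng~\cite{Zheng} improved this to $0.8579$. Delcourt, Lesgourgues and Postle~\cite{DLP} then obtained $\delta_f^*\le0.73$, by adapting the discharging method from the proof of Nash-Williams' conjecture~\cite{DPNW}. They invoke Lee's reduction to pass to exact systems. As far as we know, this is the only route to the constant $\frac34$ so far, and Lee's proof is the only proof of Theorem~\ref{thm:lee}.

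\subsection{Our results}

We prove the following theorem directly.

\begin{theorem}\label{thm:main}
Fix $\ve>0$, and let $n\equiv1,3\pmod6$ be large enough in terms of $\ve$. If $\calH=(H_1,\dots,H_N)$ are $3$-graphs on the same $n$ vertices and $\delta_2(H_i)\ge(\frac34+\ve)n$ for all $i$, then an $\calH$-transversal STS exists.
\end{theorem}

Since $\max\{\frac34,\delta_f^*\}\ge\frac34$, this implies Theorem~\ref{thm:lee}. It also implies Lee's explicit bound, on taking all $H_i$ equal. The statement of Theorem~\ref{thm:main} follows from~\cite{Lee} and~\cite{DLP} together; our contribution is the proof, which uses no result of either paper. Its fractional ingredient improves on the known bounds.

\begin{theorem}\label{thm:frac}
Let $0\le d\le\frac3{10}$, and let $H$ be an $n$-vertex $3$-graph with $\delta_{\mathrm{ess}}(H)\ge(1-d)n$. Then $H$ has a perfect fractional STS $\phi$ such that
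\[
\frac{1-10d/3}{n}\le\phi(T)\le\frac3n\qquad\text{for all }T\in H.
\]
In particular, $\delta_f(x)\le\frac7{10}$ for all $x\in[0,1)$.
\end{theorem}

\paragraph{Proof sketch.}
Call a triple \emph{popular} if it lies in a fixed positive proportion of the $H_i$. We first set aside a sparse graph $A$ which, together with any much sparser leftover satisfying the divisibility conditions, decomposes into popular triples. We then run one nibble outside $A$, with the weights of Theorem~\ref{thm:frac}, and absorb its leftover. The upper bound on the weights gives the small codegrees that the nibble requires. The lower bound ensures that many triples of the nibble can hand their color to a given popular triple and accept a given unused color in return. So the last triples can be colored by single exchanges.

To build $A$, we place the vertices on a line and reserve all pairs whose length lies in a sparse random set. Replacing a pair by its two halves, again and again, involves few lengths. This lets us cut any unused part of the reserve, together with some auxiliary paths, into closed trails of bounded length taken from a short list. Each trail on the list is absorbed by a triangular grid.

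Thus the vertex and color vortices, the cover-down lemma with its nine color classes, the chains of transformers and the regularization of fractional matchings in~\cite{Lee} all disappear. So do the discharging and the optimization in~\cite{DLP}.

Several of the ideas are borrowed. The plan of reserve, absorber and nibble, with private absorbers for a list of bounded pieces, is the refined absorption of Delcourt and Postle~\cite{DPrefined}. Lemma~\ref{lem:split} takes the place of their general refiner theorem, which we do not use. Kwan, Sah, Sawhney and Simkin~\cite{KSSS} use auxiliary paths of length two to cut a graph into short cycles, and a related absorber for a sparse reserve appears in~\cite{CFS}. Exclusive absorbers come from~\cite{BKLO,Minimalist}. Ours extends the familiar trade on the octahedron, and it is embedded using Lee's notion of edge-degeneracy. Popular edges and color absorption appear in~\cite{MMP,Lee}, and sampling from a fractional decomposition before the nibble appears in~\cite{GKLO}. The dual approach to fractional decompositions is that of~\cite{Garaschuk,DPNW,DLP}, and the positivity step in Lemma~\ref{lem:L1} is a Cauchy--Schwarz argument of Goodman's type~\cite{Goodman}. To our knowledge, the inequality of Lemma~\ref{lem:L1} and the bisection construction are new.

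\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and tools. Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}. The grid absorbers are described in Section~\ref{sec:exclusive} and assembled into the graph $A$ in Section~\ref{sec:absorbing}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:concluding} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We identify graphs and hypergraphs with their edge sets, so $|G|$ is the number of edges of $G$. For a pair $e$ and a $3$-graph $H$, let $N_H(e)=\{w:e\cup\{w\}\in H\}$ and $d_H(e)=|N_H(e)|$. The maximum degree and maximum codegree are denoted by $\Delta$ and $\Delta_2$. An \emph{$H$-decomposition} of a graph is a partition of its edges into triangles whose vertex sets are triples of $H$. Deleting a $K_3$-divisible subgraph from a $K_3$-divisible graph leaves a $K_3$-divisible graph; we use this without comment. We write $x^\pm=\max\{\pm x,0\}$. The notation $\alpha\ll\beta$ means that $\alpha$ is positive and sufficiently small in terms of $\beta$.

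\subsection{Pseudorandom matchings}

We need the following form of the R\"odl nibble. It is \cite[Theorem~1.2]{EGJ} with $r=4$ and $\delta=\frac12$, applied to indicator functions.

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{thm:nibble}
Let $1/\Delta\ll\gamma$. Let $J$ be a $4$-graph with $\Delta(J)\le\Delta$, $\Delta_2(J)\le\Delta^{1/2}$ and $|J|\le\Delta^{10}$. Let $\calQ$ be a family of at most $\Delta^{10}$ sets of edges of $J$, each of size at least $\Delta^{3/2}$. Then $J$ has a matching $M$ with $|M\cap Q|\ge(1-\gamma)|Q|/\Delta$ for every $Q\in\calQ$.
\end{theorem}

\subsection{Probabilistic inequalities}

\begin{lemma}[Chernoff bound, see {\cite[Theorem~2.1]{JLR}}]\label{lem:chernoff}
If $\xi$ is a sum of independent Bernoulli variables, $m\ge\E\xi$ and $0<\gamma\le1$, then $\Pr(|\xi-\E\xi|\ge\gamma m)\le2\exp(-\gamma^2m/3)$.
\end{lemma}

\subsection{Greedy embeddings}

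All our embeddings are of one routine kind. A \emph{$(K,\alpha)$-task} on an $n$-vertex set starts with a nonempty set of \emph{roots} and adds further vertices one at a time, reaching at most $K$ distinct vertices in all. Each added vertex is to be taken from a set of at least $\alpha n$ \emph{candidates}, which may depend on the earlier vertices of the task. It is then joined by edges to some of those earlier vertices.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\lambda\ll\alpha,\mu,1/K$. Consider a graph $Z$ on $n$ vertices with $\Delta(Z)\le\lambda n$, and a list of $(K,\alpha)$-tasks such that each vertex is a root of at most $\lambda n$ tasks. Then the tasks can be carried out so that the edges they create are distinct, lie outside $Z$, and form a graph of maximum degree at most $\mu n$.
\end{lemma}

\begin{proof}
Carry out the tasks in turn. Call a vertex \emph{busy} once it has been added by at least $\sqrt\lambda n$ tasks. There are at most $\lambda n^2$ tasks, so at most $K\sqrt\lambda n$ vertices are ever busy. We never add a busy vertex. Hence each vertex belongs to at most $\lambda n+\sqrt\lambda n+1\le3\sqrt\lambda n$ tasks, and lies in at most $3K\sqrt\lambda n\le\mu n$ created edges. When adding a vertex, we also avoid the earlier vertices of the task and their neighbors, both in $Z$ and in the graph created so far. In total this excludes at most $K\sqrt\lambda n+K(1+\lambda n+3K\sqrt\lambda n)<\alpha n$ candidates, so a choice is always available.
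\end{proof}

\section{Fractional thresholds}\label{sec:frac}

The key fact is that summing a weight function around triangles cannot cause much cancellation.

\begin{lemma}\label{lem:L1}
Let $V$ be a finite set and $y\colon V\times V\to\mathbb R$ a symmetric function. Choose $a,b,c\in V$ independently and uniformly at random, and put $s=y(a,b)+y(b,c)+y(c,a)$. Then
\[
\E|s|\ge\tfrac9{10}\,\E|y(a,b)|.
\]
\end{lemma}

\begin{proof}
We first show that all real numbers $p,q,r$ satisfy
\begin{equation}\label{eq:pointwise}
(p+q+r)^2\le3|\sigma|+\tfrac1{10}(p^2+q^2+r^2),\qquad\text{where }\sigma=p|p|+q|q|+r|r|.
\end{equation}
If $p,q,r$ have the same sign, this follows from the Cauchy--Schwarz inequality. Otherwise, after permuting and negating the variables, we may assume $p\ge0\ge q,r$. Put $t=\sqrt{q^2+r^2}$ and $m=\min\{p,t\}$. Then $\sigma=p^2-t^2$, and $q+r=-\theta t$ for some $\theta\in[1,\sqrt2]$. As $pt\ge m^2$,
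\[
(p-\theta t)^2\le p^2+\theta^2t^2-2\theta m^2=(p^2-m^2)+\theta^2(t^2-m^2)+(\theta-1)^2m^2\le2|\sigma|+\tfrac15m^2.
\]
Here we used that one of $p^2-m^2$ and $t^2-m^2$ is zero and the other is $|\sigma|$. Since $m^2\le\frac12(p^2+q^2+r^2)$, we obtain \eqref{eq:pointwise}.

Now write $y=\psi|\psi|$ with $\psi$ real, and take $p=\psi(a,b)$, $q=\psi(b,c)$ and $r=\psi(c,a)$. Then $\sigma=s$, and each of $p^2,q^2,r^2$ has mean $\E|y(a,b)|$. Given $b$, the variables $p$ and $q$ are independent and identically distributed, so $\E[pq]=\E\bigl[\E[p\mid b]^2\bigr]\ge0$. The same holds for $qr$ and $rp$. Therefore
\[
3\,\E|y(a,b)|\le\E\bigl[(p+q+r)^2\bigr]\le3\,\E|s|+\tfrac3{10}\,\E|y(a,b)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $V=V(H)$, $G=H^{(2)}$ and $\kappa=1-10d/3\in[0,1]$. As $\phi$ ranges over all maps $H\to[\kappa/n,3/n]$, the vectors $(\sum_{T\supset e}\phi(T))_{e\in G}$ form a compact convex set. Suppose that this set misses the all-one vector. By hyperplane separation, there is $y\colon G\to\mathbb R$ such that
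\begin{equation}\label{eq:separation}
\sum_{e\in G}y(e)<\sum_{T\in H}\phi(T)\sum_{e\subset T}y(e)\qquad\text{for every such }\phi.
\end{equation}
Extend $y$ by zero to a symmetric function on $V\times V$. Let $a,b,c,s$ be as in Lemma~\ref{lem:L1}, and let $I$ be the indicator of the event $\{a,b,c\}\in H$. Apply \eqref{eq:separation} with $\phi(T)=\kappa/n$ if $\sum_{e\subset T}y(e)\ge0$, and $\phi(T)=3/n$ otherwise. After dividing by $n^2/6$ we get
\begin{equation}\label{eq:upper}
\E s<\kappa\,\E[s^+I]-3\,\E[s^-I]\le\kappa\,\E|s|-3\,\E[s^-I].
\end{equation}

Let $\beta(a,b)$ be the probability, given $a$ and $b$, that $I=0$ and $s<0$. If $y(a,b)\ne0$, then $ab\in G$, and so $\beta(a,b)\le d$ by the codegree assumption. The event in question is symmetric in $a,b,c$. Hence
\[
2\,\E[s^-(1-I)]=-6\,\E[y(a,b)\beta(a,b)]\le6d\,\E[y(a,b)^-]=3d\,\E|y(a,b)|-d\,\E s.
\]
Using $|s|=s+2s^-$ and Lemma~\ref{lem:L1}, we deduce that $\E|s|\le(1-d)\E s+2\,\E[s^-I]+\frac{10d}3\E|s|$, that is,
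\[
\kappa\,\E|s|-2\,\E[s^-I]\le(1-d)\,\E s.
\]
On the other hand, multiplying \eqref{eq:upper} by $1-d$ gives $(1-d)\E s<\kappa\,\E|s|-2\,\E[s^-I]$, because $3(1-d)\ge2$. This is a contradiction.
\end{proof}

\section{Exclusive absorbers}\label{sec:exclusive}

\begin{definition}
An \emph{absorber} for a graph $F$ is a graph $\Gamma$ that contains $V(F)$ as an independent set, together with triangle decompositions $\calB$ of $\Gamma\cup F$ and $\calW$ of $\Gamma$.
\end{definition}

We only need absorbers for connected graphs, and these can be written down at once.

\begin{lemma}\label{lem:grid}
Every connected $K_3$-divisible graph $F$ with $3k\ge3$ edges has an absorber $(\Gamma,\calB,\calW)$ with $\binom{k+2}2$ vertices outside $V(F)$. These vertices can be ordered after $V(F)$ so that each is the last vertex of at most four triangles of $\calB\cup\calW$.
\end{lemma}

\begin{proof}
Take the triangular grid of side $k$ on new vertices $(i,j)$, where $0\le j\le i\le k$. Its edges are partitioned by the \emph{upward} triangles
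\[
\{(i-1,j),(i,j),(i,j+1)\}\qquad(0\le j<i\le k).
\]
Its boundary is a cycle $w_1w_2\dots w_{3k}$, and its non-boundary edges are partitioned by the \emph{downward} triangles
\[
\{(i-1,j-1),(i-1,j),(i,j)\}\qquad(1\le j<i\le k).
\]
Let $v_1v_2\dots v_{3k}v_1$ be an Euler tour of $F$, with indices taken modulo $3k$. Form $\Gamma$ from the grid by joining each $w_\ell$ to $v_\ell$ and $v_{\ell+1}$. These $6k$ edges are distinct, since $v_\ell\ne v_{\ell+1}$. The upward triangles and the triangles $w_\ell v_\ell v_{\ell+1}$ form a decomposition $\calB$ of $\Gamma\cup F$. The downward triangles and the triangles $w_\ell w_{\ell+1}v_{\ell+1}$ form a decomposition $\calW$ of $\Gamma$.

Order the grid lexicographically. Each grid vertex is last in at most one upward and at most one downward triangle. The only other triangles of $\calB\cup\calW$ through grid vertices are the three at each $w_\ell$, and two of these contain a neighbor of $w_\ell$ on the boundary cycle. Every boundary vertex other than $(k,k)$ precedes one of its two boundary neighbors, so it is last in at most $2+2$ triangles. Finally, $(k,k)$ lies in no downward triangle, so it is last in at most $1+3$ triangles.
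\end{proof}

The number four is what produces the constant $\frac34$.

\begin{lemma}\label{lem:embed}
Let $1/n\ll\lambda\ll\ve,\mu$. Let $H$ be a $3$-graph and $Z$ a graph on the same $n$ vertices, with $\delta_2(H)\ge(\frac34+\ve)n$ and $\Delta(Z)\le\lambda n$. Let $\calF$ be a family of connected $K_3$-divisible subgraphs of $Z$, each having between $3$ and $81$ edges, such that each vertex lies in at most $\lambda n$ of them. Then there are graphs $\Gamma_F$ $(F\in\calF)$, edge-disjoint from each other and from $Z$, such that $\Delta(\bigcup_F\Gamma_F)\le\mu n$ and both $\Gamma_F$ and $\Gamma_F\cup F$ have $H$-decompositions for every $F\in\calF$.
\end{lemma}

\begin{proof}
For each $F$, we embed the absorber of Lemma~\ref{lem:grid} vertex by vertex in the given order, keeping $V(F)$ fixed and requiring all triangles of $\calB\cup\calW$ to be triples of $H$. Each new vertex has to lie in at most four sets of the form $N_H(e)$, which leaves at least $4\ve n$ candidates. The absorber has at most $81+\binom{29}2<500$ vertices. So this is a $(500,\ve)$-task with root set $V(F)$, and Lemma~\ref{lem:greedy} applies.
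\end{proof}

\section{Bisection and the absorbing lemma}\label{sec:absorbing}

\subsection{Bisection}

In this section the vertex set is $[n]$, and the \emph{length} of a pair $uv$ is $|u-v|$.

\begin{lemma}\label{lem:split}
Let $1/n\ll p\ll\lambda<1$. Let $S\subseteq[n-1]$ with $1\le|S|\le2pn$, and let $X$ be the graph of all pairs with length in $S$. Then there are a graph $R$ on $[n]$, edge-disjoint from $X$, and a family $\calF$ of connected $K_3$-divisible subgraphs of $X\cup R$, each having between $3$ and $81$ edges, with the following properties.
\begin{enumerate}
\item[(S1)] $\Delta(X\cup R)\le\lambda n$, and each vertex lies in at most $\lambda n$ members of $\calF$.
\item[(S2)] If $X'\subseteq X$ and $X'\cup R$ is $K_3$-divisible, then $X'\cup R$ is an edge-disjoint union of members of $\calF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of positive integers of the form $\lfloor s/2^j\rfloor$ or $\lceil s/2^j\rceil$ with $s\in S$ and $j\ge0$. Then $S\cup\{1\}\subseteq D$, and $D$ contains $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ whenever it contains $t\ge2$. Treating $j<k$ and $j\ge k$ separately, where $k=\lceil p^{-1/2}\rceil$, we find that $|D|\le2k|S|+\lceil n/2^k\rceil\le10\sqrt p\,n$.

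Let $P$ be the set of pairs with length in $D$. Order $P$ by decreasing length, breaking ties from left to right, so that $\{n-1,n\}$ is last. To every other pair $e=\{u,v\}\in P$ with $u<v$ we assign a walk with two steps, its \emph{detour}:
\[
u\to\left\lfloor\tfrac{u+v}2\right\rfloor\to v\quad\text{if }v-u\ge2,\qquad\qquad v\to v+1\to v\quad\text{if }v-u=1.
\]
Both steps are pairs of $P$ that come after $e$. A given pair occurs at most six times as a step. Indeed, it is the left half of at most two pairs and the right half of at most two pairs, and it may occur twice in one detour of the second kind.

Take five copies of every detour, and replace each step of each copy by a path of length two with the same ends. Choosing the middle vertex of such a path is a $(3,1)$-task. Each vertex is a root of at most $30\cdot2|D|\le600\sqrt p\,n$ of these tasks, and $\Delta(X)\le4pn$. By Lemma~\ref{lem:greedy}, we can make the paths edge-disjoint from each other and from $X$, in such a way that their union $R$ satisfies $\Delta(X\cup R)\le2^{-82}\lambda n$. Every pair of $P$ except the last now has five \emph{detour trails}, with four edges each.

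For $e\in P$, an \emph{$e$-path} is one of the at most $30$ paths above whose ends form the pair $e$, or the edge $e$ itself if $e\in X$. Thus $X\cup R$ is partitioned into the $e$-paths with $e\in P$. The \emph{bag} of $e$ is the union of the $e$-paths and the detour trails of $e$. It has at most $1+60+20=81$ edges. Let $\calF$ consist of all connected $K_3$-divisible subgraphs of bags that have at least one edge. Each edge lies in at most two bags, so each vertex lies in at most $2^{81}\cdot2\Delta(X\cup R)\le\lambda n$ members of $\calF$. This proves (S1).

For (S2), we go through $P$ in order. At the pair $e$, we delete from $X'\cup R$ a member of $\calF$ (or nothing), consisting of all surviving $e$-paths and some of the detour trails of $e$. After the last pair nothing is left, so it suffices to show that each deletion is possible.

When we reach $e=\{u,v\}$ with $u<v$, the surviving graph is $K_3$-divisible. It is a union of $f$-paths with $f$ no earlier than $e$, and it still contains all detour trails of $e$. Let $Q$ be the union of the surviving $e$-paths, and let $q$ be their number.
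\begin{itemize}
\item Suppose $v-u\ge2$. Choose $t\in\{0,\dots,5\}$ with $t\equiv q\pmod2$ and $t\equiv-|Q|\pmod3$. Then $Q$ and $t$ detour trails together consist of an even number of trails from $u$ to $v$.
\item Suppose $v-u=1$. The only surviving paths with an end at $u$ are $e$-paths, so $q$ is even, because the degree of $u$ is even. Choose $t\in\{0,1,2\}$ with $t\equiv-|Q|\pmod3$, and add $t$ detour trails to $Q$. These trails are closed and pass through $v$. If $e$ is the last pair, then $Q$ is the whole surviving graph, so $t=0$ and no detour is needed.
\end{itemize}
In both cases we obtain a subgraph of the bag of $e$ that is empty or connected, has even degrees, and has $|Q|+4t\equiv0\pmod3$ edges. This is the graph we delete.
\end{proof}

\subsection{Absorbing lemma}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $1/n\ll\gamma\ll\ve,\mu$, and let $H$ be a $3$-graph on $[n]$ with $\delta_2(H)\ge(\frac34+\ve)n$. Then there is a graph $A$ on $[n]$ with $\Delta(A)\le\mu n$ and the following property. If $L$ is a graph on $[n]$ that is edge-disjoint from $A$, $\Delta(L)\le\gamma n$, and $A\cup L$ is $K_3$-divisible, then $A\cup L$ has an $H$-decomposition.
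\end{lemma}

\begin{proof}
Choose constants with $\gamma\ll p\ll\lambda\ll\ve,\mu$. Put each element of $[n-1]$ into $S$ independently with probability $p$, and let $X$ be the graph of pairs with length in $S$.

Fix a pair $uv$, and say that a vertex $w\in N_H(uv)$ \emph{uses} the lengths $|u-w|$ and $|v-w|$. Each length is used by at most four vertices, so each $w$ shares a length with at most six others. Hence $N_H(uv)$ contains at least $n/10$ vertices no two of which share a length. For these vertices, the events that $uw,vw\in X$ are independent and have probability at least $p^2$. By Lemma~\ref{lem:chernoff} and a union bound, we can fix $S$ with $1\le|S|\le2pn$ such that
\begin{equation}\label{eq:reserve}
|\{w\in N_H(uv):uw,vw\in X\}|\ge p^2n/20\qquad\text{for every pair }uv.
\end{equation}
Take $R$ and $\calF$ from Lemma~\ref{lem:split}. Take the graphs $\Gamma_F$ from Lemma~\ref{lem:embed}, applied with $Z=X\cup R$ and with $\mu/2$ in place of $\mu$. Then $A=X\cup R\cup\bigcup_{F\in\calF}\Gamma_F$ satisfies $\Delta(A)\le\mu n$.

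Let $L$ be as in the statement. By \eqref{eq:reserve}, extending an edge $uv\in L$ to a triple $uvw\in H$ with $uw,vw\in X$ is a $(3,p^2/20)$-task with roots $u$ and $v$. So Lemma~\ref{lem:greedy}, with $Z$ empty, covers $L$ by edge-disjoint triangles of this form. Let $X'$ be the part of $X$ that they do not use. The graph $X'\cup R$ arises from $A\cup L$ by deleting these triangles and all the $\Gamma_F$, so it is $K_3$-divisible. By (S2), it is the edge-disjoint union of a subfamily $\calF'\subseteq\calF$. We finish by taking an $H$-decomposition of $\Gamma_F\cup F$ for each $F\in\calF'$, and of $\Gamma_F$ for each $F\in\calF\setminus\calF'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ve\le\frac14$ and that the vertex set is $[n]$. Put $\eta=\ve/2$ and $\mu=\eta/100$, and let $1/n\ll\gamma\ll\ve$.

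\medskip\noindent\textbf{$\bullet$ Placing the absorber.}
Let $H$ be the $3$-graph of all triples that lie in $H_i$ for at least $\eta N$ colors $i$. For every pair $e$,
\[
(\tfrac34+\ve)nN\le\sum_{i\in[N]}d_{H_i}(e)\le d_H(e)N+\eta nN,
\]
so $\delta_2(H)\ge(\frac34+\eta)n$. Apply Lemma~\ref{lem:absorb} to $H$, with $\eta$ and $3\gamma$ in place of $\ve$ and $\gamma$, to obtain a graph $A$ with $\Delta(A)\le\mu n$.

Let $G=K_n\setminus A$, and let $H_i'$ consist of the triples of $H_i$ that are triangles of $G$. Every edge of $G$ lies in at least $\frac34n-2\mu n\ge0.73n$ triples of $H_i'$. In particular, the shadow of $H_i'$ is $G$. By Theorem~\ref{thm:frac} with $d=0.27$, each $H_i'$ has a perfect fractional STS $\phi_i$ with all weights in $[\frac1{10n},\frac3n]$.

\medskip\noindent\textbf{$\bullet$ Applying the nibble.}
We define a random $4$-graph $J$ whose vertices are the colors and the edges of $G$. For $i\in[N]$ and $T\in H_i'$, write $(i,T)$ for the set consisting of $i$ and the three pairs in $T$. Include each $(i,T)$ in $J$ independently with probability
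\[
\frac{n\,\phi_i(T)}N\in\Bigl[\frac1{10N},\frac3N\Bigr].
\]
Each edge of $G$ has expected degree $n$ in $J$, and each color has expected degree $n|G|/(3N)\le n$. Two edges of $G$ lie in at most one triangle, so their expected codegree is at most $3$. A color and an edge of $G$ have expected codegree $n/N\le3$, and two colors have codegree $0$.

For $T'\in H$ and $j\in[N]$, call $(i,T)$ a \emph{switcher} for $(T',j)$ if $T'\in H_i$ and $T\in H_j$. Let $Q_{T',j}$ be the set of such switchers in $J$. At least $\eta N$ colors $i$ satisfy $T'\in H_i$. For each of them,
\[
|H_i'\cap H_j|\ge\tfrac13|G|\,(0.73n-0.25n)\ge n^3/15,
\]
as $|G|\ge0.49n^2$. Hence $\E|Q_{T',j}|\ge\eta n^3/150$. By Lemma~\ref{lem:chernoff} and a union bound, we can fix $J$ so that
\[
\Delta(J)\le(1+\gamma)n,\qquad\Delta_2(J)\le\sqrt n,\qquad d_J(e)\ge(1-\gamma)n,\qquad|Q_{T',j}|\ge(1-\gamma)\frac{\eta n^3}{150}
\]
for all $e\in G$, $T'\in H$ and $j\in[N]$. For a vertex $v\in[n]$, let $Q_v=\{(i,T)\in J:v\in T\}$. Each member of $Q_v$ contains exactly two edges of $G$ at $v$, so $|Q_v|\ge(1-\gamma)n\,d_G(v)/2$.

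Apply Theorem~\ref{thm:nibble} with $\Delta=(1+\gamma)n$ to all the sets $Q_v$ and $Q_{T',j}$. Since $(1-\gamma)^2/(1+\gamma)\ge1-3\gamma$, the resulting matching $M$ satisfies
\begin{equation}\label{eq:matching}
|M\cap Q_v|\ge(1-3\gamma)\frac{d_G(v)}2\qquad\text{and}\qquad|M\cap Q_{T',j}|\ge\frac{\eta n^2}{300}
\end{equation}
for all $v$, $T'$ and $j$. We regard $M$ as a set of edge-disjoint triangles of $G$ with distinct colors, where a triangle of color $i$ belongs to $H_i$.

\medskip\noindent\textbf{$\bullet$ Absorbing the remaining edges and colors.}
Let $L$ be the graph of edges of $G$ not covered by $M$. By \eqref{eq:matching}, $\Delta(L)\le3\gamma n$. The graph $A\cup L$ is $K_n$ with edge-disjoint triangles removed, so it is $K_3$-divisible. By the choice of $A$, it has an $H$-decomposition $M'$, and
\[
|M'|\le(\mu+3\gamma)n^2/6\le\eta n^2/300.
\]
The triples of $M$ and $M'$ form an STS, so exactly $|M'|$ colors are not used by $M$. Pair these colors arbitrarily with the triples of $M'$. By \eqref{eq:matching}, we can greedily choose a different switcher $(i,T)\in M$ for each of the resulting pairs $(T',j)$. Give color $i$ to $T'$, and change the color of $T$ to $j$. Now every color is used exactly once, and every triple lies in the $3$-graph of its color. Thus the STS is $\calH$-transversal.
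\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Lee conjectured that Theorem~\ref{thm:main} remains true with $\ve n$ replaced by an absolute constant \cite[Conjecture~7.1]{Lee}. We do not prove this. In our argument, the obstacle at $\frac34$ is the embedding of the grids in Lemma~\ref{lem:embed}; the fractional part has room to spare.

A tripartite construction shows that $\delta_f^*\ge\frac23$ (see~\cite{DLP}), so Theorem~\ref{thm:frac} leaves $\frac23\le\delta_f^*\le\frac7{10}$. A positive answer to the following question would close this gap, since the proof of Theorem~\ref{thm:frac} would then work for all $d\le\frac13$, with $\kappa=1-3d$.

\begin{question}
Does Lemma~\ref{lem:L1} hold with $1$ in place of $\frac9{10}$?
\end{question}

No larger constant is possible. If $V$ is split into three equal parts, and $y$ equals $-1$ within parts and $\frac12$ between parts, then $\E|s|=\E|y(a,b)|=\frac23$.

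\end{document}
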